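\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mA}{{\mathcal A}}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newcommand{\tA}{\tilde A}
\newcommand{\bs}{\bar\sigma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Uniform Error Estimates of Implicit-Explicit Runge-Kutta Discontinuous Galerkin Methods for Nonlinear Hyperbolic Relaxation Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

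\begin{document}
\maketitle

\begin{abstract}
We prove error estimates, uniform in the relaxation time $\eps$, for implicit-explicit (IMEX) Runge-Kutta discontinuous Galerkin methods applied to nonlinear hyperbolic systems with stiff relaxation in $d$ space dimensions. The systems include discrete velocity Boltzmann and BGK equations. If the exact solution is smooth uniformly in $\eps$, the $L^2$ error up to time $T$ is at most $C\tau^p+Ch^{k+\frac12}$. Here $h$ is the mesh size, $k$ is the polynomial degree, and the time step $\tau$ is proportional to $h$ with $\tau/h\le\gamma$. Neither $C$ nor $\gamma$ depends on $\eps$. The order $p$ is read from the Butcher tableaux, and we require $\min(p,k+\frac12)>1+\frac d2$. We have $p=2$ for ARS(4,4,3), $p=3$ for a diagonally implicit method given below, and arbitrarily large $p$ for a family built on Radau collocation. The analysis rests on a sharp stability theorem. A globally stiffly accurate IMEX method with common abscissae and a damping implicit part is stable under the CFL condition of the transport operator alone, for every symmetric dissipative stiff operator, if and only if its explicit part is stable on an interval of the imaginary axis around the origin.
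\end{abstract}

{\bf AMS(MOS) subject classification:} 65M15, 65M60, 65L04, 65L06, 35L60

\section{Introduction}

We study IMEX Runge-Kutta discontinuous Galerkin (DG) methods for the hyperbolic relaxation system
\begin{equation}\label{eq:pde}
\partial_t u=L(u)+\frac1\eps Q(u),\qquad L(u)=-\sum_{i=1}^d\partial_{x_i}F_i(u),
\end{equation}
on a periodic box $\Omega\subset\mathbb R^d$. The unknown takes values in an open set of $\mathbb R^m$ on which $F_i$ and $Q$ are smooth, and $\eps\in(0,1]$ is the relaxation time. We assume that $Q$ takes values in a fixed subspace $\mV\subset\mathbb R^m$, and that there are smooth matrices $S(u)$ and $\Lambda(u)$ with
\begin{equation}\label{eq:struct}
\left\{\begin{aligned}
&S=S^T>0,\quad SF_i'\ \text{symmetric},\qquad \Lambda=\Lambda^T\ge0,\quad \operatorname{range}\Lambda=\mV,\\
&Q'(u)=-\Lambda(u)S(u)+\Psi(u)[Q(u)].
\end{aligned}\right.
\end{equation}
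Here $\Psi(u)[\,\cdot\,]$ is a linear map from vectors to matrices which is smooth in $u$.

This is a form of the usual entropy dissipation structure \cite{Yong99,Yong08}. It holds with $S=\eta''$ if $\eta$ is an entropy with $\eta''>0$ and $Q=-\Lambda\eta'$, since the $\mV$-component of $\eta'$ is then a linear function of $Q$. This covers discrete velocity Boltzmann equations and many models of nonequilibrium flow \cite{Yong08}. It also holds for the discrete velocity BGK equation \cite{Mieussens}, where $Q=\mM(u)-u$ and $\mM$ is the discrete Maxwellian. There one takes $S=\operatorname{diag}(1/u_j)$ and $\Lambda=(I-\mM')\operatorname{diag}(\mM_j)$, and finds $Q'+\Lambda S=(I-\mM')\operatorname{diag}(Q_j/u_j)$.

IMEX Runge-Kutta methods \cite{ARS,PR,DP} treat $L$ explicitly and $Q$ implicitly. They are a standard tool for \eqref{eq:pde}, because in practice their time step is limited by the wave speeds and not by $\eps$. Their order is understood when $\eps$ is fixed and in the limit $\eps\to0$; see the survey \cite{Jin}. In between, and especially when $\eps$ is comparable to $\tau$, many of them lose accuracy. This was analyzed for ordinary differential equations in \cite{Bos}, and methods designed to avoid the loss were proposed in \cite{CJR,BR}.

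Rigorous estimates that are uniform in $\eps$ are much more limited. Hu and Shu \cite{HS25} proved uniform stability and accuracy of IMEX Runge-Kutta methods up to third order for a linear $2\times2$ model. Ma and Huang \cite{MH} extended this to general linear systems with constant coefficients. Multistep methods are treated in \cite{HS21,MHY}. The Runge-Kutta proofs use Fourier discretizations, energy multipliers adapted to each tableau, and time steps of size $O(h^2)$. For linear convection-diffusion in one dimension, stability of certain IMEX DG schemes uniformly in the diffusion coefficient was shown in \cite{WLSZ}. For nonlinear relaxation systems there is the analysis of a first order scheme for a $2\times2$ model in \cite{FR}. To our knowledge, it has remained open whether a high order IMEX Runge-Kutta scheme converges uniformly in $\eps$ for a nonlinear system \eqref{eq:pde}, and whether a hyperbolic CFL condition is enough.

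We answer both questions positively, in any dimension, on unstructured meshes, and for arbitrarily high order. Our starting point is the analysis of explicit third order Runge-Kutta DG methods for the Vlasov-Maxwell system by Yang and Li \cite{YL}, who built on Zhang and Shu \cite{ZS}. They write the energy balance of one step in terms of temporal differences of the error. The unsigned terms are absorbed by two sources of dissipation, one from the jumps and one from the Runge-Kutta method. The nonlinearity is controlled by an $L^\infty$ assumption which is then proved by induction. We show that a stiff operator of any size can join the jumps in this balance, although it does not commute with the transport operator. This needs a modified energy, which is the main new ingredient. We also use summation by parts among powers of the transport operator as in \cite{SunShu,XZSW}, weighted cross terms as in the theory of hypocoercivity \cite{Villani}, and a corrected reference solution in the manner of Strang \cite{Strang}.

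Section \ref{sec:2} describes the methods and the conditions on their coefficients. Section \ref{sec:3} states the two main theorems, derives the error equations, treats the explicit and implicit parts in turn, and combines them. The lemmas used there are proved in section \ref{sec:4}. Section \ref{sec:5} records a further consequence and the limits of the analysis.

\section{Formulation of IMEX Runge-Kutta Discontinuous Galerkin Methods}\label{sec:2}

\subsection{Some preliminaries}

Let $T_h$ be a shape-regular, quasi-uniform mesh of $\Omega$ made of simplices or parallelepipeds, with mesh size $h\le1$ and set of faces $\mE$. Let $V_h$ consist of the $\mathbb R^m$-valued functions that are polynomials of total degree at most $k$ on each element, and let $\Pi$ be the $L^2$ projection onto $V_h$. Each face has a fixed unit normal $n$ pointing from the side $-$ to the side $+$. We put $[g]=g^--g^+$ and $\{g\}=\frac12(g^-+g^+)$.

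We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_\mE$ for the $L^2$ norm over the faces, counting both traces. The projection $\Pi$ is bounded in $L^\infty$. For $g\in V_h$ and smooth $U$ we have the standard bounds \cite{Ciarlet}
\begin{equation}\label{eq:inv}
h\|\nabla g\|+h^{\frac12}\|g\|_\mE+h^{\frac d2}\|g\|_\infty\le C\|g\|,\qquad
\|U-\Pi U\|_\infty\le Ch^{k+1}\|U\|_{C^{k+1}},
\end{equation}
where derivatives are taken elementwise.

\subsection{IMEX Runge-Kutta discontinuous Galerkin methods}\label{sec:2.2}

Fix $\beta>0$ and let $F_n=\sum_in_iF_i$. The DG operator with the Lax-Friedrichs flux is given by
\begin{equation}\label{eq:Lh}
(L_h(w),g)=\sum_{K\in T_h}\int_K\sum_iF_i(w)\cdot\partial_{x_i}g\,dx-\int_\mE\Big(\{F_n(w)\}+\frac\beta2[w]\Big)\cdot[g]\,ds,\qquad g\in V_h.
\end{equation}
Let $t^n=n\tau$, $\mu=\tau/\eps$ and $u_h^0=\Pi u(\cdot,0)$. One step of the method is
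\begin{equation}\label{eq:scheme}
u_h^{n,i}=u_h^n+\tau\sum_{j=1}^s\ta_{ij}L_h(u_h^{n,j})+\mu\sum_{j=1}^sa_{ij}\Pi Q(u_h^{n,j}),\qquad 2\le i\le s,
\end{equation}
with $u_h^{n,1}=u_h^n$ and $u_h^{n+1}=u_h^{n,s}$. Thus the method is globally stiffly accurate. We assume $\ta_{ij}=0$ for $j\ge i$. The implicit coefficients need not be triangular.

Let $\tA$ and $A$ be the matrices $(\ta_{ij})$ and $(a_{ij})$ with $2\le i,j\le s$, so that $\tA^{s-1}=0$. Stage vectors are indexed by $2,\dots,s$. Let $c_1=0$, $c_i=\sum_j\ta_{ij}$ and $c=(c_2,\dots,c_s)^T$, and define
\[
R_E(z)=1+z\big((I-z\tA)^{-1}c\big)_s=\sum_{j=0}^{s-1}\alpha_jz^j,\qquad R_I(z)=1-z\big((I+zA)^{-1}c\big)_s .
\]
The conditions for stability are the following.
\begin{itemize}
\item[(R1)] $\sum_ja_{ij}=c_i\in[0,1]$ for all $i$, and $c_s=1$.
\item[(R2)] $A$ has no eigenvalue in $(-\infty,0]$, $|R_I(z)|<1$ for $z>0$, and $R_I(\infty)=0$.
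\item[(R3)] $|R_E(\mathrm i\omega)|^2=1-\kappa\omega^{2r}+O(\omega^{2r+2})$ as $\omega\to0$, for some $\kappa>0$ and $r\ge1$.
\end{itemize}
For accuracy, call row $i$ \emph{exact to degree $q$} if $\sum_j\ta_{ij}c_j^{l-1}=\sum_ja_{ij}c_j^{l-1}=c_i^l/l$ for $1\le l\le q$. For $p\ge2$ we use a condition which generalizes the third order stage conditions of \cite{BR,HS25}.
\begin{itemize}
\item[(O$_p$)] There are integers $q_2,\dots,q_s\in[1,p-1]$, with $q_s=p-1$, such that row $i$ is exact to degree $q_i$ and row $s$ is exact to degree $p$. Moreover, for $i,j\ge2$,
\[
a_{ij}\ne0\Rightarrow q_j\ge q_i,\qquad \ta_{ij}\ne0\Rightarrow q_j\ge q_i-1,\qquad \ta_{sj}\ne0\Rightarrow q_j=p-1 .
\]
\end{itemize}

Here are three examples. To check (R3) in the first two, note that a third order polynomial $R_E$ with $\alpha_4<\frac1{24}$ has $r=2$ and $\kappa=\frac1{12}-2\alpha_4$.

(i) The method ARS(4,4,3) of \cite{ARS} has $\alpha_4=-\frac7{288}$ and $R_I=(1+z-z^3/6)/(1+z/2)^4$. It satisfies (R1)--(R3), and (O$_2$) with all $q_i=1$. Its reduction to second order when $\eps\approx\tau$ is well documented \cite{BR,HS25}.

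(ii) The diagonally implicit method with rows $i=2,\dots,5$ given by
\[
(\ta_{ij})=\begin{pmatrix}1&0&0&0&0\\ \frac12&\frac12&0&0&0\\[2pt] \frac38&\frac18&0&0&0\\[2pt] \frac16&0&\frac16&\frac23&0\end{pmatrix},\qquad
(a_{ij})=\begin{pmatrix}0&1&0&0&0\\ \frac12&0&\frac12&0&0\\[2pt] \frac18&0&-\frac18&\frac12&0\\[2pt] \frac16&0&-\frac16&\frac23&\frac13\end{pmatrix}
\]
has $R_E=1+z+\frac{z^2}2+\frac{z^3}6$ and $R_I=(1+\frac z3-\frac{z^2}4)/\big((1+\frac z2)^2(1+\frac z3)\big)$. It satisfies (R1)--(R3), and (O$_3$) with $(q_2,\dots,q_5)=(1,2,2,2)$.

(iii) Let $p\ge3$ with $p\equiv0$ or $3$ modulo $4$, and let $(\hat a_{ij})$ be the matrix of the $p$-stage Radau IIA method \cite{HW}. In the spirit of the deferred correction schemes of \cite{AT}, put $Y^0_i=u_h^n$ and
\[
Y_i^l=u_h^n+\tau\sum_j\hat a_{ij}L_h(Y_j^{l-1})+\mu\sum_j\hat a_{ij}\Pi Q(Y_j^l),\quad 1\le l\le p,\qquad u_h^{n+1}=Y_p^p .
\]
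Then $R_I(z)$ is the Radau stability function at $-z$, so (R2) holds. The polynomial $R_E$ is the Taylor polynomial of $e^z$ of degree $p$, which satisfies (R3) for these $p$. Since the Radau method has stage order $p$, (O$_p$) holds with $q=\min(l,p-1)$ for the stages $Y^l$.

\medskip
Finally, consider the linear equation $\tau\,dy/dt=Zy-By$ in a real Hilbert space $H$. We call $(Z,B)$ \emph{$\lambda$-admissible} if both operators are bounded and
\[
\|Z\|\le\lambda,\qquad N:=-\tfrac12(Z+Z^*)\ge0,\qquad B=B^*\ge0 .
\]
No bound on the size of $B$ is imposed. Treat $Z$ explicitly and $B$ implicitly. By (R1), the stages starting from $y$ are $y+W_i$, where
\begin{equation}\label{eq:W}
\mA W=c\otimes(Z-B)y,\qquad \mA=I-\tA\otimes Z+A\otimes B .
\end{equation}
The amplification operator is therefore
\begin{equation}\label{eq:R}
R=I+\Phi(Z-B),\qquad \Phi g=\big(\mA^{-1}(c\otimes g)\big)_s .
\end{equation}

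\section{Error Estimates}\label{sec:3}

We call a solution of \eqref{eq:pde} \emph{uniformly smooth} if, for some $T'>T$, it takes values in a fixed compact subset of the state space and its $C^\ell(\Omega\times[0,T'])$ norm is bounded independently of $\eps$. Here $\ell$ is a sufficiently large integer depending only on $k$ and $p$. As in the linear theory, this excludes initial layers; such solutions arise from well prepared data \cite{Yong99}. By the equation, $Q(u)/\eps=\partial_tu-L(u)$ is then uniformly smooth as well.

Constants may depend on these bounds, on $T$, and on the system, the method and the mesh regularity. They never depend on $\eps$, $h$, $\tau$ or $n$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:struct}, (R1)--(R3), (O$_p$) and $\min(p,k+\frac12)>1+\frac d2$. Let $u$ be a uniformly smooth solution of \eqref{eq:pde}. There are $\gamma,\delta_0>0$, and for each $\gamma_0\in(0,\gamma]$ there are $C,h_0>0$, with the following property. If
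\[
0<\eps\le1,\qquad h\le h_0,\qquad \gamma_0h\le\tau\le\gamma h,
\]
then at each step up to time $T$ the equations \eqref{eq:scheme} have exactly one solution whose stages lie within $\delta_0$ of $u(\cdot,t^n)$ in the maximum norm, and
\[
\|u(\cdot,t^n)-u_h^n\|\le C\tau^p+Ch^{k+\frac12}\qquad\text{for all }n\le T/\tau .
\]
\end{theorem}

\begin{theorem}\label{thm:stab}
Assume (R1) and (R2). Then (R3) holds if and only if there are $\lambda_0,C>0$, depending only on the tableaux, such that $\|R^n\|\le C$ for all $n\ge0$ and every $\lambda_0$-admissible pair $(Z,B)$.
\end{theorem}

\subsection{Error equations}\label{sec:3.1}

The exact solution at the stage times leaves residuals that are too large, so we first correct it.

\begin{lemma}\label{lem:ref}
There are functions $U^n$ and $U^{n,i}$, with $U^{n,1}=U^n$ and $U^{n,s}=U^{n+1}$, such that
\begin{equation}\label{eq:ref}
U^{n,i}=U^n+\tau\sum_j\ta_{ij}L(U^{n,j})+\mu\sum_ja_{ij}Q(U^{n,j})+\mR_1^{n,i}+\mu\mR_2^{n,i},
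\end{equation}
where $\mR_2^{n,i}$ takes values in $\mV$. In the norm of $C^{k+1}(\Omega)$,
\[
U^n-u(\cdot,t^n)=O(\tau^p),\qquad U^{n,i}-u(\cdot,t^n)=O(\tau),\qquad \mR_1^{n,i},\,\mR_2^{n,i}=O(\tau^{p+1}).
\]
\end{lemma}

We put $\xi^{n,i}=u_h^{n,i}-\Pi U^{n,i}$ and $\xi^n=\xi^{n,1}$.

Next we symmetrize. Take an orthonormal basis of $\mathbb R^m$ whose first vectors span $\mV$, and let $M$ be the upper triangular Cholesky factor of $S(u(x,t))$. Then $M^TM=S$ and $M\mV=\mV$. The symmetric matrix $\hat B=M\Lambda(u)M^T$ vanishes on $\mV^\perp$, and its spectrum on $\mV$ lies in a fixed compact subset of $(0,\infty)$. The matrix $\mB=\mu\Lambda(u)S(u)$ equals $\mu M^{-1}\hat BM$. A subscript $h$ on any of these matrices means that it is frozen at $t=t^n$ and at the barycenter of each element.

Let $\ell^n(\xi,g)$ be the right side of \eqref{eq:Lh} with $w=\xi$ and with $F_i(w)$ replaced by $F_i'(u(x,t^n))\xi$. On $H=V_h$ we define
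\begin{equation}\label{eq:ZB}
y^n=M_h\xi^n,\qquad (Z_ny,\varphi)=\tau\ell^n(M_h^{-1}y,M_h^T\varphi)-C_*\tau(y,\varphi),\qquad B_n=\min(\mu,\tau^{-1})\hat B_h .
\end{equation}
For an admissible pair we write $(y,w)_N=(Ny,w)$, $(y,w)_B=(By,w)$ and $(y,w)_*=(y,w)_N+(y,w)_B$. The corresponding seminorms are $|\cdot|_N$, $|\cdot|_B$ and $|\cdot|_*$.

\begin{lemma}\label{lem:ZB}
If $C_*$ is large enough, then $(Z_n,B_n)$ is $(C\tau/h)$-admissible, $\|B_n\|\le C/\tau$, and
\begin{gather}
\tau\big(\|\varphi\|^2+\|[M_h^T\varphi]\|_\mE^2\big)\le C|\varphi|_N^2,\label{eq:coer}\\
\|Z_{n+1}-Z_n\|\le C\tau,\qquad |((B_{n+1}-B_n)y,w)|\le C\tau|y|_{B_n}|w|_{B_n}.\label{eq:slow}
\end{gather}
\end{lemma}

As in \cite{YL}, the nonlinear terms are handled under a temporary hypothesis, which is removed in section \ref{sec:3.4}.

\medskip
\noindent{\bf $L^\infty$-Assumption at step $n$}: $\|\xi^n\|_\infty\le h$.

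\begin{lemma}\label{lem:err}
Let $\gamma$, $\delta_0$ and $h_0$ be small enough, and suppose that the $L^\infty$-Assumption holds at step $n$. Then \eqref{eq:scheme} is uniquely solvable in the sense of Theorem \ref{thm:main}. With $R$ and $\mA$ formed from $(Z_n,B_n)$,
\begin{equation}\label{eq:err}
y^{n+1}=Ry^n+(\mA^{-1}f^n)_s+\rho^n,
\end{equation}
where, for all $\varphi\in V_h$,
\begin{equation}\label{eq:forcing}
|(f_i^n,\varphi)|\le C\tau^{\frac12}h^{k+\frac12}|\varphi|_N,\qquad \|\rho^n\|\le C\tau\big(\|y^n\|+\tau^p+h^{k+1}\big).
\end{equation}
\end{lemma}

It remains to find an energy for \eqref{eq:err}. In the next two subsections $(Z,B)$ is an arbitrary $\lambda$-admissible pair, $\lambda$ is small, and all constants depend only on the tableaux.

\subsection{The explicit part}\label{sec:3.2}

Let $\|y\|_\pm=\|(I+B)^{\pm1/2}y\|$, and let $H_\pm$ be $H$ with these norms. Then
\[
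\|y\|_-\le\|y\|\le\|y\|_+,\qquad \|By\|_-\le|y|_B,\qquad |y|_*\le C\|y\|_+ .
\]
We write $O(\lambda)$ for an operator of norm at most $C\lambda$ on $H$, and $O_\pm(\sigma)$ for an element of norm at most $C\sigma$ in $H_\pm$.

\begin{lemma}\label{lem:res}
The operator $\mA$ is invertible, and the following hold.
\begin{itemize}
\item[(1)] $\|\mA^{-1}g\|_+\le C\|g\|_-$ and $\|\mA^{-1}g\|\le C\|(I+B)^{-1}g\|$.
\item[(2)] $C^{-1}\|g\|_-\le\|\Phi g\|_+\le C\|g\|_-$.
\item[(3)] The solution of \eqref{eq:W} satisfies $\|W\|\le C\|y\|$, and $R=R_I(B)+(I+B)^{-1}O(\lambda)$. In particular $\|Ry\|_+\le C\|y\|$.
\end{itemize}
\end{lemma}

Fix $y\in H$. Its temporal differences and their dissipation are
\[
G_l=(R-I)^ly,\qquad D_l=|G_l|_*,\qquad \sigma=\sum_{l=1}^rD_l+\lambda\|G_r\|,\qquad \bs=D_0+\sigma .
\]
For an explicit method one would expand $Ry$ in the powers $Z^jy$. These are not controlled in $H_+$, so we replace them by
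\[
X_0=y,\qquad X_1=(I+B)^{-1}(Z-B)y,\qquad X_{j+1}=(I+B)^{-1}ZX_j\quad(j\ge1).
\]
With the Kronecker symbol $\delta_{j0}$, the definition says that
\begin{equation}\label{eq:ZX}
ZX_j=X_{j+1}+BX_{j+1}+\delta_{j0}By .
\end{equation}
Since $Z^*=-Z-2N$, we get for every $\varphi\in H$
\begin{equation}\label{eq:ibp}
(Z\varphi,X_j)+(\varphi,X_{j+1})=-2(\varphi,X_j)_N-(\varphi,X_{j+1})_B-\delta_{j0}(\varphi,y)_B .
\end{equation}

\begin{lemma}\label{lem:X}
We have $|X_j|_*\le C\sigma$ for $1\le j\le2s$. Moreover $X_r=G_r+O_+(\sigma)$, and $X_j=O_+(\sigma)$ for $r<j\le2s$.
\end{lemma}

\begin{lemma}\label{lem:P}
Let $\mA P=f$, where $|(f_i,\varphi)|\le\Gamma|\varphi|_*$ for all $i$ and $\varphi$. Then $\|P\|_+\le C\Gamma$, and $|(P_i,X_j)|\le C\Gamma\bs$ for $0\le j\le s$.
\end{lemma}

The next estimate displays the two stabilizing terms. The first, $D_0^2$, comes from the jumps and the relaxation. The second, $\|G_r\|^2$, comes from the explicit method.

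\begin{proposition}\label{prop:exp}
We have
\begin{equation}\label{eq:exp}
\|Ry\|^2-\|y\|^2\le-D_0^2-\frac\kappa3\|G_r\|^2+C_1\sum_{l=1}^rD_l^2 .
\end{equation}
For $P$ as in Lemma \ref{lem:P}, we also have $|(Ry,P_s)|\le C\Gamma\bs$.
\end{proposition}

\begin{proof}
Let $P^0=W-\sum_{j=1}^{s-1}\tA^{j-1}c\otimes X_j$. By \eqref{eq:W}, \eqref{eq:ZX} and $\tA^{s-1}=0$, each component of $\mA P^0$ is $B$ applied to a fixed linear combination of $X_1,\dots,X_s$. By Lemma \ref{lem:X}, Lemma \ref{lem:P} applies to $P^0$ with $\Gamma=C\sigma$. Since $\alpha_j=(\tA^{j-1}c)_s$ for $j\ge1$, we obtain
\begin{equation}\label{eq:RX}
Ry=\sum_{j=0}^{s-1}\alpha_jX_j+P^0_s,\qquad \|P_s^0\|\le C\sigma,\qquad |(P^0_s,X_j)|\le C\sigma\bs .
\end{equation}
The bound on $(Ry,P_s)$ follows from this and Lemma \ref{lem:P}.

Now take $\varphi=X_l$ in \eqref{eq:ibp} and insert \eqref{eq:ZX}. By Lemma \ref{lem:X},
\[
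(X_{l+1},X_j)+(X_l,X_{j+1})=-2\delta_{j0}\delta_{l0}D_0^2+O(\sigma\bs).
\]
We use this to move each pair of indices toward the diagonal. Up to $O(\sigma\bs)$, the product $(X_j,X_l)$ equals $-D_0^2$ if $j+l=1$, vanishes if $j+l\ge3$ is odd, and equals $(-1)^{i-j}\|X_i\|^2$ if $j+l=2i$. The sum $\sum_{j+l=2i}(-1)^{i-j}\alpha_j\alpha_l$ is the coefficient of $\omega^{2i}$ in $|R_E(\mathrm i\omega)|^2$. Also $\alpha_0=\alpha_1=1$. Hence \eqref{eq:RX}, (R3) and Lemma \ref{lem:X} give
\[
\|Ry\|^2-\|y\|^2=-2D_0^2-\kappa\|G_r\|^2+O\big(\sigma(\bs+\|G_r\|)\big).
\]
By Young's inequality the right side is at most $-D_0^2-\frac\kappa2\|G_r\|^2+C\sigma^2$. For small $\lambda$ this implies \eqref{eq:exp}.
\end{proof}

\subsection{The implicit part}\label{sec:3.3}

The last sum in \eqref{eq:exp} is not small, because stiff components change by $O(1)$ in one step. We remove it by modifying the energy. For constants $\nu,\nu'>0$, let
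\begin{equation}\label{eq:energy}
\mW(y)=\|y\|^2-\sum_{l=1}^{r-1}\nu^{l^2}(G_{l-1},G_l)_*+\nu'|G_r|_B^2 .
\end{equation}

\begin{proposition}\label{prop:imp}
There are $\nu,\nu',\lambda_0>0$ such that the following hold for all $\lambda_0$-admissible pairs.
\begin{itemize}
\item[(1)] $\mW(Ry)-\mW(y)\le-C^{-1}\bs^2$.
\item[(2)] $C^{-1}\|y\|_+^2\le\mW(y)\le C\|y\|_+^2$.
\item[(3)] For $P$ as in Lemma \ref{lem:P} and any $\rho\in H$,
\[
\mW(Ry+P_s+\rho)\le\mW(y)+C\big(\Gamma^2+\|\rho\|_+^2+\|y\|\,\|\rho\|\big).
\]
\item[(4)] Let $(Z',B')$ be a second such pair, with energy $\mW'$. If $\|Z'-Z\|\le\theta\le\frac12$ and $|((B'-B)y,w)|\le\theta|y|_B|w|_B$ for all $y,w$, then $\mW'\le(1+C\theta)\mW$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Replacing $y$ by $Ry$ turns $G_l$ into $G_l+G_{l+1}$. So $(G_{l-1},G_l)_*$ changes by $D_l^2+(G_{l-1}+G_l,G_{l+1})_*$. With $\hat D_l=\nu^{l^2/2}D_l$ and $\nu\ge1$,
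\[
\sum_{l=1}^{r-1}\nu^{l^2}(D_{l-1}+D_l)D_{l+1}\le\frac1\nu\sum_{l=1}^{r-1}(\hat D_{l-1}+\hat D_l)\hat D_{l+1}\le\frac2\nu\sum_{l=0}^r\hat D_l^2 .
\]
Choose $\nu=2(C_1+2)$. By \eqref{eq:exp}, the first two terms of \eqref{eq:energy} together change by at most
\begin{equation}\label{eq:half}
-\frac12\sum_{l=0}^rD_l^2-\frac\kappa3\|G_r\|^2+C_2D_r^2,\qquad C_2=\nu^{r^2}.
\end{equation}
For any $\theta_0>0$ and $z\ge0$ we have $z\le\theta_0+(1+\theta_0^{-1})z^2/(1+z)$. Hence
\begin{equation}\label{eq:split}
D_r^2\le(\lambda+\theta_0)\|G_r\|^2+(1+\theta_0^{-1})\|BG_r\|_-^2 .
\end{equation}

The last term here is paid for by the damping of the implicit method. By (R2) and $R_I'(0)=-1$, we have $1-R_I(z)^2\ge C^{-1}z/(1+z)$ for $z\ge0$. Lemma \ref{lem:res}(3) gives $Rw=R_I(B)w+(I+B)^{-1}w'$ with $\|w'\|\le C\lambda\|w\|$. Therefore
\begin{align*}
|Rw|_B^2-|w|_B^2&\le-C^{-1}\|Bw\|_-^2+C\|Bw\|_-\|w'\|+\|w'\|^2\\
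&\le-c_0\|Bw\|_-^2+C\lambda^2\|w\|^2
\end{align*}
for some $c_0>0$. Apply this to $w=G_r$. Choose $\theta_0=\kappa/(12C_2)$, then $\nu'=C_2(1+\theta_0^{-1})/c_0$, and then $\lambda_0$ small. Together with \eqref{eq:half} and \eqref{eq:split}, this yields
\[
\mW(Ry)-\mW(y)\le-\frac12\sum_{l=0}^rD_l^2-\frac\kappa6\|G_r\|^2\le-C^{-1}\bs^2 .
\]

(2) Lemma \ref{lem:res}(3) and induction give $G_l=(R_I(B)-I)^ly+(I+B)^{-1}O(\lambda)y$. Since $\|N\|\le\lambda$, it follows that $\mW(y)=(\psi(B)y,y)+O(\lambda)\|y\|^2$, where
\[
\psi(z)=1+\sum_{l=1}^{r-1}\nu^{l^2}z(1-R_I(z))^{2l-1}+\nu'z(1-R_I(z))^{2r}.
\]
By (R2), $\psi(z)$ is comparable to $1+z$ on $[0,\infty)$. This proves (2), after reducing $\lambda_0$.

(3) We have $D_{r+1}\le C\|\Phi(Z-B)G_r\|_+\le C\sigma$. So the temporal differences of $Ry$ up to order $r$ have $|\cdot|_*$-seminorm at most $C\bs$. Those of any $w$ have seminorm at most $C\|w\|_+$. The symmetric bilinear form associated with $\mW$ thus satisfies
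\[
|\mW(Ry,w)-(Ry,w)|\le C\bs\|w\|_+ .
\]
Take $w=P_s+\rho$, and use Proposition \ref{prop:exp}, Lemma \ref{lem:P} and (2). We get
\[
\mW(Ry+w)\le\mW(Ry)+C\bs(\Gamma+\|\rho\|_+)+C\|y\|\,\|\rho\|+C(\Gamma+\|\rho\|_+)^2 .
\]
Now (1) and Young's inequality give the claim.

(4) The norms $\|\cdot\|_\pm$ of the two pairs are uniformly equivalent. The operators $Z'-Z$ and $B'-B$ have norm at most $\theta$ from $H_+$ to $H_-$. By Lemma \ref{lem:res}(1) and the resolvent identity, $\Phi'-\Phi$ has norm at most $C\theta$ from $H_-$ to $H_+$. By \eqref{eq:R}, $R'-R$ has norm at most $C\theta$ on $H_+$, where $R$ and $R'$ are uniformly bounded. So each term of \eqref{eq:energy} changes by at most $C\theta\|y\|_+^2$, and (2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Assume (R3). For $n\ge1$, Proposition \ref{prop:imp} and Lemma \ref{lem:res}(3) give
\[
\|R^ny\|^2\le C\mW(R^ny)\le C\mW(Ry)\le C\|y\|^2 .
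\]
Conversely, take $B=0$ and let $Z$ be a skew-symmetric $2\times2$ matrix with eigenvalues $\pm\mathrm i\omega$. Bounded powers force $|R_E(\mathrm i\omega)|\le1$ for small $\omega$. The even polynomial $|R_E(\mathrm i\omega)|^2-1$ is not identically zero, because $\alpha_1=1$. Its lowest nonzero coefficient is therefore negative, which is (R3).
\end{proof}

\subsection{Proof of the main result: Theorem \ref{thm:main}}\label{sec:3.4}

\begin{proof}
Choose $\gamma$ so small that Lemma \ref{lem:err} applies and each pair $(Z_n,B_n)$ is $\lambda_0$-admissible. Let $\mW_n$ be its energy, and put $e=\tau^p+h^{k+\frac12}$. By Lemma \ref{lem:ref}, $\|\xi^0\|_\infty\le C\tau^p$. So the $L^\infty$-Assumption holds at step $0$ for small $h$.

Suppose that it holds at steps $0,\dots,n_0$, with $(n_0+1)\tau\le T$. Then \eqref{eq:err} and \eqref{eq:forcing} hold for $n\le n_0$. Since $\|B_n\|\le C/\tau$,
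\[
\|\rho^n\|_+^2+\|y^n\|\,\|\rho^n\|\le C\tau\big(\|y^n\|^2+e^2\big).
\]
Apply Proposition \ref{prop:imp}(3) with $\Gamma=C\tau^{\frac12}h^{k+\frac12}$, and then part (4) with \eqref{eq:slow}. This gives
\begin{equation}\label{eq:gron}
\mW_{n+1}(y^{n+1})\le(1+C\tau)\mW_n(y^n)+C\tau e^2,\qquad n\le n_0 .
\end{equation}
For the first step we use Lemma \ref{lem:res}(3) and Lemma \ref{lem:P} instead:
\[
\mW_1(y^1)\le C\big(\|y^0\|^2+\Gamma^2+\|\rho^0\|_+^2\big)\le Ce^2 .
\]
Iterating \eqref{eq:gron} from $n=1$ yields $\|\xi^{n_0+1}\|\le Ce$, with $C$ independent of $n_0$. By \eqref{eq:inv},
\[
\|\xi^{n_0+1}\|_\infty\le Ch^{\min(p,k+\frac12)-\frac d2}\le h
\]
when $h\le h_0$. This closes the induction. The theorem follows from
\[
u_h^n-u(\cdot,t^n)=\xi^n+(\Pi U^n-U^n)+(U^n-u(\cdot,t^n)),
\]
together with \eqref{eq:inv} and Lemma \ref{lem:ref}.
\end{proof}

\begin{remark}
The restriction $\min(p,k+\frac12)>1+\frac d2$ serves to close the induction. It allows ARS(4,4,3) for $d=1$ and the method in example (ii) for $d\le3$, with $k\ge2$ if $d\le2$ and $k\ge3$ if $d=3$.
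\end{remark}

\section{Proofs of Some Lemmas}\label{sec:4}

\subsection{Proof of Lemma \ref{lem:ref}}

In this proof, $O(\tau^l)$ denotes a function of $(x,t)$ whose derivatives up to a fixed order are bounded by $C\tau^l$, uniformly in $\eps$. The order drops by one at each of finitely many applications of $L$. We write $O_\mu(\tau^l)$ for $g_1+\mu g_2$, where $g_1$ and $g_2$ are $O(\tau^l)$ and $g_2$ takes values in $\mV$.

Let $\psi$ be a rational function with no pole on $[0,\infty]$. It is bounded in a sector around the positive axis. Cauchy's formula, on a fixed contour in this sector around the spectrum of $\hat B|_\mV$, shows that $\psi(\mB)=O(1)$. On $\mV$ we have $\mu\psi(\mB)=\mB\psi(\mB)(\Lambda S|_\mV)^{-1}$. So if also $\psi(\infty)=0$, then $\psi(\mB)$ maps $O_\mu(\tau^l)$ to $O(\tau^l)$.

By (R2), this applies to the entries of $\mG(z)=(I+zA)^{-1}$. Since $\mG(z)$ is a polynomial in $A$, condition (O$_p$) gives $\mG_{ij}=0$ unless $q_j\ge q_i$.

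Let $u_i=u(\cdot,t+c_i\tau)$. Both $L(u)$ and $Q(u)/\eps$ are uniformly smooth, so Taylor's formula and (O$_p$) give
\[
\varrho_i:=u_i-u_1-\tau\sum_j\ta_{ij}L(u_j)-\mu\sum_ja_{ij}Q(u_j)=O(\tau^{q_i+1}),\qquad \varrho_s=O(\tau^{p+1}).
\]
The corresponding residual of the stages $u_i+v_i$ is
\begin{equation}\label{eq:resid}
v_i-v_1+\sum_ja_{ij}\mB v_j+\varrho_i-\mN_i(v),
\end{equation}
where $\mB$ is evaluated at time $t$ and
\[
\mN_i(v)=\sum_j\ta_{ij}\,\tau\big(L(u_j+v_j)-L(u_j)\big)+\sum_ja_{ij}\big(\mu Q(u_j+v_j)-\mu Q(u_j)+\mB v_j\big).
\]
By \eqref{eq:struct}, $\mu Q'(u)+\mB=\tau\Psi(u)[Q(u)/\eps]=O(\tau)$. Hence, among functions $v_j=O(\tau)$, a change of size $O(\tau^l)$ in $v_j$ changes the $j$-th term of either sum by $O_\mu(\tau^{l+1})$.

\smallskip
\noindent{\sf Step 1: The stages.}
Keep $v_1=0$, start from $v^{(0)}=0$, and iterate $v^{(l+1)}=\mG(\mB)(\mN(v^{(l)})-\varrho)$. By induction on $l$, using (O$_p$) and the pattern of $\mG$,
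\[
v_i^{(l)}=O(\tau^{q_i+1}),\qquad v^{(l+1)}-v^{(l)}=O(\tau^{l+2}).
\]
So $v^{(p)}$ has residual $O_\mu(\tau^{p+1})$.

\smallskip
\noindent{\sf Step 2: The end point.}
Only rows with $q_i=p-1$ contribute to $v_s^{(p)}$. In such a row the second sum in $\mN_i(v^{(p-1)})$ is $O_\mu(\tau^{p+1})$. Let $\omega_i$ be the first sum minus $\varrho_i$. Then $\omega_i=O(\tau^p)$, and $\omega_s=O(\tau^{p+1})$ by (O$_p$).

For $i\ne s$ we have $\mG_{si}(0)=0$. The only zero of $1-R_I$ on $[0,\infty]$ is a simple one at $0$. Therefore
\[
w=\sum_{i\ne s,\ q_i=p-1}\Big(\frac{\mG_{si}}{1-R_I}\Big)(\mB)\,\omega_i=O(\tau^p),\qquad v_s^{(p)}=(I-R_I(\mB))w+O(\tau^{p+1}).
\]
Let $\psi_1=1$ and $\psi_i(z)=1-z(\mG(z)c)_i$. These functions satisfy $\psi_i-1+z\sum_ja_{ij}\psi_j=0$, and $\psi_s=R_I$. Put $v_i=v_i^{(p)}+\psi_i(\mB)w$. The added terms cancel in the linear part of \eqref{eq:resid} and change $\mN$ by $O_\mu(\tau^{p+1})$. Moreover
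\[
v_1=w(t),\qquad v_s=w(t)+O(\tau^{p+1})=w(t+\tau)+O(\tau^{p+1}).
\]
Replacing $v_s$ by $w(t+\tau)$ changes the residual by $O_\mu(\tau^{p+1})$. The lemma follows with $U^{n,i}=u_i+v_i$ at $t=t^n$. \qed

\subsection{Proof of Lemma \ref{lem:ZB}}

The bounds on $\|Z_n\|$ and $\|B_n\|$ follow from \eqref{eq:inv} and \eqref{eq:ZB}. So does \eqref{eq:slow}, because all coefficients are Lipschitz in time and $\hat B$ has the fixed kernel $\mV^\perp$.

Let $\xi=M_h^{-1}\varphi$ and $S=S(u(x,t^n))$. The matrices $SF_i'$ are symmetric and continuous across faces. Integrating by parts on each element gives
\[
\ell^n(\xi,S\xi)=-\frac\beta2\int_\mE[\xi]\cdot S[\xi]\,ds+O(\|\xi\|^2).
\]
Since $S_h-S=O(h)$, \eqref{eq:inv} gives $\ell^n(\xi,(S_h-S)\xi)=O(\|\xi\|^2)$. Now $M_h^T\varphi=S_h\xi$. So for large $C_*$,
\[
-(Z_n\varphi,\varphi)\ge C^{-1}\tau\big(\|\varphi\|^2+\|[\xi]\|_\mE^2\big).
\]
This proves admissibility. It also proves \eqref{eq:coer}, because $\|[S_h\xi]\|_\mE\le C\|[\xi]\|_\mE+Ch^{\frac12}\|\xi\|$. \qed

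\subsection{Proof of Lemma \ref{lem:err}}

We drop the index $n$ and write $U_j$ and $\xi_j$ for the stages. Subtracting the projection of \eqref{eq:ref} from \eqref{eq:scheme} gives
\begin{equation}\label{eq:xi}
\xi_i-\xi_1=\sum_j\ta_{ij}({\rm I}_j+{\rm II}_j)+\sum_ja_{ij}({\rm III}_j+{\rm IV}_j)-\Pi(\mR_1^i+\mu\mR_2^i),
\end{equation}
where
\begin{align*}
{\rm I}_j&=\tau\big(L_h(\Pi U_j+\xi_j)-L_h(\Pi U_j)\big),&{\rm II}_j&=\tau\big(L_h(\Pi U_j)-\Pi L(U_j)\big),\\
{\rm III}_j&=\mu\Pi\big(Q(\Pi U_j+\xi_j)-Q(\Pi U_j)\big),&{\rm IV}_j&=\mu\Pi\big(Q(\Pi U_j)-Q(U_j)\big).
\end{align*}
Let $\tn g$ be the norm of $(I+\mB_h)^{-1}g$ in $L^2$ or in $L^\infty$. If $g=g_1+\mu g_2$ and $g_2$ takes values in $\mV$, then $\tn g$ is bounded by $C$ times the corresponding norms of $g_1$ and $g_2$.

\smallskip
\noindent{\sf Step 1: The four terms.}
If $\|\xi_j\|_\infty\le\delta$, then $\Pi U_j+\xi_j$ is within $C(h+\delta)$ of $u(\cdot,t^n)$. The following two statements therefore hold both in $L^2$ and in $L^\infty$.
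\begin{itemize}
\item[(a)] The derivative of ${\rm I}_j$ with respect to $\xi_j$ has norm at most $C\tau/h$. It differs from the operator defined by $\tau\ell^n$ by at most $C(\tau/h)(h+\delta)$.
\item[(b)] The derivative of ${\rm III}_j+\mB_h\xi_j$ has norm at most $C(h+\delta)$ when its values are measured in $\tn\cdot$. Here we use $\mu Q'(u)+\mB=O(\tau)$, and the fact that $Q'$ and $\Lambda S$ map into $\mV$.
\end{itemize}

The function $\Pi U_j-U_j$ is $O(h^{k+1})$ and orthogonal to $V_h$. Expand $Q$ and $F_i$ about $U_j$, and compare $Q'(U_j)$ and $F_i'(U_j)$ with their values at the barycenters. This gains one power of $h$ in the volume integrals, so that
\[
\tn{{\rm IV}_j}\le Ch^{k+2},\qquad |({\rm II}_j,g)|\le C\tau\big(h^{k+1}\|g\|+h^{k+\frac12}\|[g]\|_\mE\big)\quad\text{for }g\in V_h.
\]
Also $\|{\rm II}_j\|_\infty\le Ch^{k+1}$. By \eqref{eq:coer}, $f_i=M_h\sum_j\ta_{ij}{\rm II}_j$ satisfies the first bound in \eqref{eq:forcing}. In particular $\|f_i\|\le Ch^{k+1}$.

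\smallskip
\noindent{\sf Step 2: Solvability.}
Add $\sum_{j\ge2}a_{ij}\mB_h\xi_j$ to both sides of \eqref{eq:xi}, and invert $I+A\otimes\mB_h$. This gives a fixed point problem for $(\xi_2,\dots,\xi_s)$. On the $L^\infty$ ball of radius $2\delta_0$, the map has Lipschitz constant at most $C(\gamma+h+\delta_0)\le\frac12$, by (a) and (b). Under the $L^\infty$-Assumption it sends zero to an element of norm at most $Ch$. So it has a unique fixed point in the ball, and $\|\xi_j\|_\infty\le Ch$ for all $j$.

\smallskip
\noindent{\sf Step 3: The recursion.}
Let $y_j=M_h\xi_j$, so that $y_1=y^n$. Multiply \eqref{eq:xi} by $M_h$, and use Step 1 with $\delta=Ch$ and $h\le\tau/\gamma_0$. With $B=\mu\hat B_h$, we get
\begin{gather}
y_i-y_1-\sum_j\ta_{ij}Z_ny_j+\sum_ja_{ij}By_j=f_i+g_i,\label{eq:y}\\
\|(I+B)^{-1}g_i\|\le C\tau\Big(\sum_j\|y_j\|+\tau^p+h^{k+1}\Big).\label{eq:g}
\end{gather}
If $\mu\le1/\tau$, then $B=B_n$. Otherwise, multiply the $\mV$-component of \eqref{eq:y} by $\vartheta=1/(\tau\mu)<1$. The result is \eqref{eq:y} with $B=B_n$, where the $\mV$-component of $g_i$ is replaced by that of
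\[
\vartheta g_i+(1-\vartheta)\Big(y_i-y_1-\sum_j\ta_{ij}Z_ny_j-f_i\Big).
\]
On $\mV$-valued functions $(I+B_n)^{-1}$ has norm at most $C\tau$, and $\tau\vartheta=1/\mu$. So \eqref{eq:g} holds with $B=B_n$ in this case too.

By (R1), equation \eqref{eq:y} says that the vector $(y_i-y_1)_i$ equals $\mA^{-1}(c\otimes(Z_n-B_n)y_1+f+g)$. Lemma \ref{lem:res} and \eqref{eq:g} then give, for small $\tau$,
\[
\sum_j\|y_j\|\le C\big(\|y_1\|+\tau^{p+1}+h^{k+1}\big),\qquad \|\mA^{-1}g\|\le C\tau\big(\|y_1\|+\tau^p+h^{k+1}\big).
\]
Finally, $M_h$ changes by $O(\tau)$ from one step to the next, so $\|y^{n+1}-y_s\|\le C\tau\|y_s\|$. We obtain \eqref{eq:err} with $\rho^n=(\mA^{-1}g)_s+y^{n+1}-y_s$. \qed

\subsection{Proof of Lemma \ref{lem:res}}

Let $\mA_0=I+A\otimes B$. By (R2), $(1+z)(I+zA)^{-1}$ is bounded for $z\ge0$. So $(I+B)\mA_0^{-1}$ is bounded, and it commutes with $B$. For small $\lambda$, a Neumann series gives
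\begin{equation}\label{eq:neu}
\mA^{-1}=\mA_0^{-1}+(I+B)^{-1}O(\lambda)(I+B)^{-1}.
\end{equation}
This proves (1).

By \eqref{eq:neu}, $\Phi$ differs from $\phi(B)$ by an operator of norm at most $C\lambda$ from $H_-$ to $H_+$, where $\phi(z)=(1-R_I(z))/z$. By (R1) and (R2), $(1+z)\phi(z)$ is bounded above and below by positive constants on $[0,\infty)$. This proves (2).

Since $(I+B)^{-1}(Z-B)$ is bounded, \eqref{eq:neu} also gives
\[
W=-\mA_0^{-1}(c\otimes By)+(I+B)^{-1}O(\lambda)y .
\]
This and $R_I(\infty)=0$ prove (3). \qed

\subsection{Proof of Lemma \ref{lem:X}}

Let $\chi(\zeta)=\zeta+\cdots$ be the power series with $R_E(\chi(\zeta))=1+\zeta$. For a power series $\psi=\sum_j\psi_j\zeta^j$, put $\langle\psi\rangle=\sum_{j\le r}\psi_jG_j$. We claim that
\begin{equation}\label{eq:claim}
(Z-B)G_l=\langle\zeta^l\chi\rangle+O_-(\sigma),\qquad 0\le l\le r .
\end{equation}
We argue by downward induction. For $l=r$ the bracket vanishes, and $\|(Z-B)G_r\|_-\le\lambda\|G_r\|+D_r\le\sigma$.

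Suppose that \eqref{eq:claim} holds for the indices $l+1,\dots,r$. We have $\|BG_j\|_-\le\sigma$ for $1\le j\le r$. So every fixed series $\psi$ divisible by $\zeta^{l+1}$ satisfies
\begin{equation}\label{eq:mult}
B\langle\psi\rangle=O_-(\sigma),\qquad Z\langle\psi\rangle=\langle\chi\psi\rangle+O_-(\sigma).
\end{equation}
Consider the vector of series $v=\zeta^l\chi\,(I-\chi\tA)^{-1}c$. It is divisible by $\zeta^{l+1}$, and $v_s=\zeta^l(R_E(\chi)-1)=\zeta^{l+1}$. By \eqref{eq:mult},
\[
\mA\langle v\rangle=c\otimes\langle\zeta^l\chi\rangle+O_-(\sigma).
\]
Apply $\mA^{-1}$ and take the last component. By Lemma \ref{lem:res}(1),
\[
G_{l+1}=\Phi\langle\zeta^l\chi\rangle+O_+(\sigma).
\]
On the other hand, $G_{l+1}=\Phi(Z-B)G_l$ by \eqref{eq:R}. Lemma \ref{lem:res}(2) now gives \eqref{eq:claim} for the index $l$.

In particular, \eqref{eq:mult} holds for all series divisible by $\zeta$. The operator $(I+B)^{-1}$ is an isometry from $H_-$ to $H_+$, so such series satisfy $(I+B)^{-1}\langle\psi\rangle=\langle\psi\rangle+O_+(\sigma)$. Starting from \eqref{eq:claim} with $l=0$, induction on $j$ yields
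\[
X_j=\langle\chi^j\rangle+O_+(\sigma),\qquad 1\le j\le2s .
\]
The bracket is a linear combination of $G_1,\dots,G_r$. It equals $G_r$ for $j=r$ and vanishes for $j>r$. All three assertions follow. \qed

\subsection{Proof of Lemma \ref{lem:P}}

Since $|\varphi|_*\le C\|\varphi\|_+$, we have $\|f\|_-\le C\Gamma$. Lemma \ref{lem:res}(1) gives $\|P\|_+\le C\Gamma$.

Let $m_j$ be the vector with components $(P_i,X_j)$. Pair the equation
\[
P=f+(\tA\otimes Z)P-(A\otimes B)P
\]
with $X_j$, and apply \eqref{eq:ibp} to the middle term. Since $|X_j|_*\le C\bs$ for $0\le j\le2s$, we obtain
\[
m_j=-\tA m_{j+1}+O(\Gamma\bs),\qquad 0\le j<2s .
\]
Iterating $s-1$ times and using $\tA^{s-1}=0$ gives $|m_j|\le C\Gamma\bs$ for $j\le s$. \qed

\section{Extension and Conclusion}\label{sec:5}

We have shown that IMEX Runge-Kutta DG methods for nonlinear relaxation systems converge with error $O(\tau^p+h^{k+\frac12})$, uniformly in the relaxation time and under a hyperbolic CFL condition. Stability follows from conditions on the two scalar stability functions, and no multiplier has to be found for the individual tableau.

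Theorem \ref{thm:stab} uses neither a spectral gap of $B$ nor any relation between $B$ and $Z$, so it is not confined to relaxation. Consider a discretization $du_h/dt=L_hu_h-\eps D_hu_h$ of a linear convection-diffusion equation, in any dimension. Suppose that $L_h+L_h^*\le0$, $\|L_h\|\le C/h$ and $D_h=D_h^*\ge0$. Then every method satisfying (R1)--(R3) obeys $\|u_h^n\|\le C\|u_h^0\|$ for all $n$ when $\tau\le\gamma h$, with $C$ and $\gamma$ independent of $\eps\ge0$.

The analysis has limits. It does not cover initial layers or shocks, nor methods that have different explicit and implicit abscissae or are not globally stiffly accurate. We have not computed the best value of $\gamma$. For kinetic models, the constants in Theorem \ref{thm:main} may depend on the set of discrete velocities.

\end{document}
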